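\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{An integral test for the unitarity of time-dependent delta-interactions in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $i\partial_tu=-\partial_x^2u+\alpha(t)\delta_0u$ in $L^2(\R)$ for a real, locally integrable $\alpha$. For a nondecreasing $h$ of moderate growth, the condition $|\{\alpha<-r\}|\le h(r)/r^2$ guarantees a unique and unitary dynamics if and only if $\int^\infty h(r)e^{-\pi h(r)/2}\,dr/r=\infty$. The borderline is thus at $h(r)\sim\frac2\pi\log\log r$, and beyond it mass can collapse onto the origin. The repulsive part of $\alpha$ is unrestricted. This replaces the hypothesis $\alpha\in H^{1/4}_{loc}$ of Hmidi, Mantile and Nier. We also show that their hypotheses for $H^1$ solutions and for strong solutions are necessary.
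\end{abstract}

\noindent\textit{keywords:} Point interactions, unitary propagators, integral test, collapse.

\section{Introduction}

The Hamiltonian $H_\alpha=-\partial_x^2+\alpha\delta_0$ is the selfadjoint realization of $-\partial_x^2$ on the functions of $H^1(\R)\cap H^2(\R\setminus\{0\})$ with $\psi'(0^+)-\psi'(0^-)=\alpha\psi(0)$, see \cite{AGHH}. We let the coupling be a real function $\alpha\in L^1_{loc}(\R)$ and consider
\begin{equation}\label{cauchy}
i\partial_tu=H_{\alpha(t)}u,\qquad u(s)=u_0\in L^2(\R).
\end{equation}
A \emph{mild solution} is a locally bounded map $t\mapsto u(t)\in L^2(\R)$ such that
\begin{equation}\label{mild}
u(t)=e^{i(t-s)\Delta}u_0-i\int_s^te^{i(t-t')\Delta}q(t')\delta_0\,dt',\qquad q=\alpha\,u(\cdot,0)\in L^1_{loc}.
\end{equation}
For any $q\in L^1_{loc}$ the right-hand side is continuous in $x$ for almost every $t$, so the trace makes sense. Mild solutions are weakly continuous in $L^2$. We address two questions:
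\begin{itemize}
\item how singular $\alpha$ may be before \eqref{mild} stops defining a unitary dynamics;
\item what the existence of regular solutions requires of $\alpha$.
\end{itemize}

The abstract theory of evolution equations asks for some smoothness in time; see \cite{NZ} for its application to point interactions. Working with the scalar equation for $q$, Hmidi, Mantile and Nier \cite[Theorem 1.2]{HMN} proved that $\alpha\in H^{1/4}_{loc}$ gives a unitary propagator preserving $H^1$, and that $\alpha\in H^{3/4}_{loc}$ gives strong solutions.

The trace and Strichartz estimates used later for concentrated nonlinearities (\cite{AFH}, \cite[Lemma 2.1]{HKV}) yield unitarity for $\alpha\in L^2_{loc}$, by the contraction argument of Yajima \cite{Yaj}. This condition is scale invariant, and it is the weakest one that we can extract from the literature. Square integrability in time is also the assumption of \cite{BDR}, for slightly less singular potentials on the torus. For the role of scaling with ordinary potentials, see \cite{DPV}.

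The true threshold lies beyond the scale invariant spaces and concerns only the negative part of $\alpha$. Let $h$ be a positive function such that, for large $r$, $h(r)$ is nondecreasing and $r^{-\theta}h(r)$ is nonincreasing, for some $\theta\in(0,\frac12)$. Let $\mathcal A_h$ be the set of real $\alpha\in L^1_{loc}(\R)$ such that every time has a neighbourhood $J$ with
\[
|\{t\in J:\ \alpha(t)<-r\}|\le\frac{h(r)}{r^2}\qquad\text{for all large }r.
\]
Our main result says that the relevant condition on $h$ is
\begin{equation}\label{test}
\int^{\infty}h(r)\,e^{-\frac\pi2h(r)}\,\frac{dr}r=\infty.
\end{equation}

\begin{theorem}\label{main}
\textbf{1)} Assume \eqref{test} and let $\alpha\in\mathcal A_h$. For all $s\in\R$ and $u_0\in L^2(\R)$, problem \eqref{cauchy} has exactly one mild solution $u(t)=U(t,s)u_0$, and $U(t,s)$ is a strongly continuous unitary propagator.

\noindent\textbf{2)} In the same situation, let $\alpha_n\to\alpha$ in $L^1_{loc}$, where the $\alpha_n$ are real and locally bounded, with negative parts bounded in $L^r_{loc}$ for some $r>\frac32$. Then their propagators converge strongly to $U(t,s)$.

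\noindent\textbf{3)} Assume that \eqref{test} fails. Then there are $\alpha\in\mathcal A_h$, smooth away from $t=0$ and in $L^r(\R)$ for every $1\le r<2$, a time $s<0$ and a datum $u_0$ whose only mild solution on $[s,0]$ satisfies $\|u(0)\|_{L^2}<\|u_0\|_{L^2}$. This solution is not strongly continuous, and backward uniqueness from $t=0$ fails.
\end{theorem}

By contrast, the hypotheses of the two regularity statements in \cite{HMN} cannot be weakened.

\begin{theorem}\label{converse}
Let $\alpha\in L^1_{loc}$ be real. Suppose that on an open interval $J$ some mild solution is locally bounded in $H^1$ and $u(t,0)$ never vanishes. Then $\alpha\in H^{1/4}_{loc}(J)$. If also $u\in C^1(J;L^2)$, then $\alpha\in H^{3/4}_{loc}(J)$.
\end{theorem}

\begin{remark}
For $h(r)=\frac2\pi(\log\log r+c\log\log\log r)$, condition \eqref{test} holds exactly when $c\le2$. In the Sobolev scale, $H^\sigma_{loc}$ guarantees unitarity exactly when $\sigma\ge0$, since the coupling of part 3) lies in every $H^\sigma$ with $\sigma<0$. The test characterizes the classes $\mathcal A_h$. An individual coupling outside the good classes may still generate a unitary dynamics.
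\end{remark}

\begin{remark}
The mechanism is tunnelling. For $\alpha(t)=-\sqrt{h/|t|}$ with $h$ a large constant, the bound state leaks at a rate of order $he^{-\pi h/2}$ per unit of $\log(1/|t|)$. Exponentially small leaks of this kind underlie the log-log law for the critical nonlinear equation \cite{LPSS,MR}. Holmer and Liu \cite{HL} describe the self-similar profiles of the point nonlinearity by a quotient of Gamma functions like \eqref{symbol}. Trapping at large times by a varying boundary condition goes back to Yafaev \cite{Yaf}, and \eqref{test} has the form of Petrovskii's test for the heat equation \cite{Pet}. The main work below is to show that the leak cannot be essentially reduced by rearranging $\alpha$ or adding a repulsive part.
\end{remark}

We write $\widehat f(\tau)=\int e^{-i\tau t}f(t)\,dt$ and $D=-i\partial$, and $\Pi_\pm$ for the projections on $\pm\tau>0$. The norm of $L^2(\R_x)$ is $\|\cdot\|$, scalar products are antilinear on the left, and $\|f\|^2_{\dot H^\sigma}=\int|\tau|^{2\sigma}|\widehat f|^2\frac{d\tau}{2\pi}$. The decreasing rearrangement of $|f|$ is $f^*$, and $\beta_\pm=\max(\pm\beta,0)$. The sign $\lesssim$ hides a constant factor.

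\section{Proof of Theorem \ref{main}}

Existence follows from a priori bounds and compactness. Uniqueness rests on Proposition \ref{window}, which bounds from below the attraction needed to keep mass trapped. We use it once to reduce to finitely many singular times, and a second time, with its exact constant, to cross them.

\subsection{Preliminary remarks}\label{prel}

\begin{itemize}
\item Put $\beta=-\alpha/2$ and $\lambda(y)=\frac14h(2e^{y/2})$, so that \eqref{test} reads $\int^\infty\lambda e^{-2\pi\lambda}dy=\infty$. The problem is local in time, and $u(t)\mapsto\overline{u(-t)}$ reverses time. For uniqueness we may therefore suppose that $\beta$ vanishes outside $[0,T]$ and that
\begin{equation}\label{H}
|\{\beta>e^{y/2}\}|\le\lambda(y)e^{-y}\qquad(y\ge y_0\ge1).
\end{equation}
On $[y_0,\infty)$, $\lambda$ is nondecreasing and $e^{-\theta y/2}\lambda$ is nonincreasing; in particular $\lambda$ is continuous. A bounded $\lambda$ can be replaced by $\frac1{10}\log y$, so we assume $\lambda\ge1$ and $\lambda\to\infty$.

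\item Define
\[
\I p(t)=\int_{-\infty}^t\frac{p(t')\,dt'}{\sqrt{\pi(t-t')}},\qquad
\D p(t)=2i\int_{-\infty}^te^{i(t-t')\Delta}p(t')\delta_0\,dt'.
\]
The trace of $\D p$ at $x=0$ is $Kp$, where $K=e^{i\pi/4}\I$ has symbol $\tau^{-1/2}$ for $\tau>0$ and $i|\tau|^{-1/2}$ for $\tau<0$. Since $|\widehat{\D p}(t,\xi)|=2|\widehat{1_{<t}p}(-\xi^2)|$, we have for $p\in L^{4/3}$
\begin{equation}\label{mass}
\begin{split}
\|\D p(t)\|^2&=4\|\Pi_-(1_{<t}p)\|^2_{\dot H^{-1/4}}=4\im\int_{-\infty}^t\bar p\,Kp\\
&\lesssim\|p\|_{\dot H^{-1/4}}^2\lesssim\|p\|_{L^{4/3}}^2.
\end{split}
\end{equation}
We used the classical fact that indicators of half-lines multiply $\dot H^{\pm1/4}$. The free trace $f_0(t)=(e^{it\Delta}u_0)(0)$ obeys $\|f_0\|_{L^4}\lesssim\|f_0\|_{\dot H^{1/4}}\lesssim\|u_0\|$.

With $s=0$, \eqref{mild} becomes $u=e^{it\Delta}u_0+\D p$, $p=\beta f$, $f=f_0+Kp$. For bounded $\beta$ this Volterra equation has a unique solution, and $\|u(t)\|^2=\|u_0\|^2+4\im\int_0^t\bar pf=\|u_0\|^2$.

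\item We call $f$ a \emph{forced solution} with source $g$ if
\begin{equation}\label{forced}
f=Kp,\qquad p=\beta f+g,
\end{equation}
where $p$ and $g$ vanish near $-\infty$ and are integrable up to the final time considered. We write $M_f(t)=\|\D p(t)\|^2$, and $\mu=\sup M_f^{1/2}$ up to that time. For bounded $\beta$ and $g$ there is a unique forced solution. It is continuous, and
\begin{equation}\label{flux}
M_f'=4\im(\bar gf).
\end{equation}

\item Let $\osc(p;J)$ be the diameter in $L^2$ of $\{e^{-it\Delta}\D p(t):t\in J\}$. For a compact interval $J$,
\begin{equation}\label{holder}
\Big|\int_Jp\Big|\lesssim|J|^{1/4}\osc(p;J).
\end{equation}
Indeed $v=\D(1_Jp)$ has norm at most $\osc(p;J)$ and solves $\partial_tv=i\Delta v+2i1_Jp\delta_0$. Test this equation against $\chi(x/\sqrt{|J|})$, with $\chi\in C_0^\infty$ and $\chi(0)=1$. Consequently
\begin{equation}\label{Omega}
\omega(v):=\sup_{|J|\le v}\Big|\int_Jp\Big|\lesssim\mu v^{1/4},\qquad
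\Omega(r):=\int_r^\infty\frac{\omega(v)}{v^{3/2}}\,dv\lesssim\mu r^{-1/4}.
\end{equation}

\item A \emph{test solution} is a forced solution with $\beta$ bounded and supported in $[0,T]$, and with a fixed source $g\in C_0^\infty((-\infty,0))$. On $[0,T]$, $\D p$ is then the mild solution with datum $\D g(0)\in\mathcal S(\R)$, and $\mu$ depends only on $g$.

These data are dense among even $L^2$ functions. Indeed, if an even $u_0$ is orthogonal to all of them, its free trace vanishes for $t<0$. That trace is in $L^4$ and has spectrum in a half-line. By uniqueness in Hardy spaces it vanishes identically, and so $u_0=0$.
\end{itemize}

\subsection{The scalar equation and existence}

\begin{proposition}\label{apriori}
Let $f$ be a forced solution with $\mu<\infty$.
\begin{enumerate}
\item[a)] There is an absolute $c_0>0$ such that, if $\beta,g$ are bounded and $\int_0^rv^{-1/2}\beta_+(t-v)\,dv\le c_0$ for all $t$, then
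\[
\|f\|_{L^\infty}\lesssim\Omega(r)+r^{1/2}\|g\|_{L^\infty}.
\]
\item[b)] With $S(v)=\int_0^v(\beta_+|f|+|g|)^*$ and $A(v)=\int_0^vw^{-1/3}\beta_+^*(w)\,dw$,
\[
f^*(v)\lesssim\mu^{2/3}\big(S(v)/v\big)^{1/3},\qquad S(v)\lesssim\mu A(v)^{3/2}+\int_0^vg^*.
\]
\item[c)] If \eqref{H} holds and $g$ is bounded, then for $y\ge y_0$ and $|J|\le e^{-y}$,
\[
\int_{\{\beta>e^{y/2}\}}\beta|f|\lesssim\lambda(y)e^{-y/4},\qquad\int_J|f|\lesssim\lambda(y)e^{-3y/4},
\]
with constants depending only on $\theta$ and on bounds for $\mu$ and $\|g\|_{L^\infty}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi$ rise from $0$ to $1$ on $[t_0-r/2,t_0]$, with $|\phi''|\lesssim r^{-2}$. By Lemma \ref{product}, $\phi f$ is a forced solution with source $\phi g+g_\phi$. Since $v^{1/2}\Omega(v)$ is nondecreasing, $|g_\phi|\lesssim r^{-1/2}\Omega(r)$ up to time $t_0+r/2$. Apply \eqref{kato1} to $\phi f$ with $\Lambda=0$. As $t_0$ is arbitrary, we get almost everywhere
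\begin{equation}\label{pointwise}
|f(t)|\lesssim\Omega(r)+\int_0^rv^{-1/2}(\beta_+|f|+|g|)(t-v)\,dv.
\end{equation}
This gives a).

Let $X$ be the Hardy--Littlewood maximal function of $\beta_+|f|+|g|$. Then \eqref{pointwise} gives $|f|\lesssim\mu r^{-1/4}+r^{1/2}X$. Optimizing over rational $r$, as in Hedberg's argument \cite{Hed}, we find $|f|\lesssim\mu^{2/3}X^{1/3}$. The first bound in b) follows from $X^*(v)\lesssim S(v)/v$. In turn,
\[
S(v)\le\int_0^v(\beta_+^*f^*+g^*)\le C\mu^{2/3}S(v)^{1/3}A(v)+\int_0^vg^*,
\]
and the second bound follows because $S(v)$ is finite.

For c), take $v=\lambda(y)e^{-y}$ and split
\[
A(v)=\frac32\int_0^\infty\min\big(v,|\{\beta>n\}|\big)^{2/3}dn
\]
at $n=e^{y/2}$. Since $\theta<\frac12$, this gives $A(v)\lesssim\lambda(y)^{2/3}e^{-y/6}$. Hence $S(v)\lesssim\lambda(y)e^{-y/4}$, which is the first bound. Integrating $f^*$ over $(0,e^{-y})$ gives the second.
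\end{proof}

\begin{proposition}\label{exist}
Let $\beta_n$ be real bounded functions with $\beta_n\to\beta$ in $L^1(0,T)$ and $(\beta_n)_+$ bounded in $L^r$, $r>\frac32$. Let $u_n$ be the corresponding solutions with datum $u_0\in L^2$. Along a subsequence, $u_n(t)\rightharpoonup u(t)$ for all $t\in[0,T]$, where $u$ is a mild solution for $\beta$ with $\|u(t)\|\le\|u_0\|$.
\end{proposition}

\begin{proof}
Put $f_n=u_n(\cdot,0)$ and $V_n=(\beta_n)_-$. Let $\varphi_n=f_0+Kp_n$, $p_n=-V_n\varphi_n$, be the trace of the solution for the coupling $-V_n$. Then
\[
\int\bar p_nKp_n+\int V_n|\varphi_n|^2=-\int\bar p_nf_0.
\]
The real and imaginary parts of the first term add up to $\|p_n\|^2_{\dot H^{-1/4}}$; the positivity of the real part is the observation of \cite[Proposition 3.1]{HKV}. Therefore $\|\varphi_n\|_{L^4}^2+\int V_n|\varphi_n|^2\lesssim\|u_0\|^2$. In particular $\beta_n\varphi_n$ is uniformly integrable.

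The difference $\psi_n=f_n-\varphi_n$ is a forced solution for $\beta_n$ with $\mu\le2\|u_0\|$. Its source $(\beta_n)_+\varphi_n$ is bounded in $L^{12/11}$. By Proposition \ref{apriori}-b), $S(v)\to0$ as $v\to0$ and $|\{|\psi_n|>\Lambda\}|\to0$ as $\Lambda\to\infty$, uniformly in $n$. So $(\beta_n)_+\psi_n$ is uniformly integrable, and by \eqref{kato2} so is $V_n\psi_n$.

Thus $\beta_nf_n$ is uniformly integrable. As $K$ is compact on $L^1(0,T)$, we have $f_n\to f$ and $\beta_n\to\beta$ almost everywhere along a subsequence. By Vitali's theorem $\beta_nf_n\to\beta f$ in $L^1$, and we pass to the limit in \eqref{mild}.
\end{proof}

If $\alpha\in\mathcal A_h$, then $\beta_+\in L^r_{loc}$ for $r<2-\theta$. Truncating $\beta$, we see that mild solutions exist whether or not \eqref{test} holds.

\subsection{The scalar equation in logarithmic time}\label{logtime}

In this subsection $\beta$ and $g$ are bounded. Fix a time $s$, write $t=s-e^{-y}$, and set
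\[
F=e^{-y/4}f,\qquad P=e^{-3y/4}p,\qquad G=e^{-3y/4}g,\qquad b=e^{-y/2}\beta.
\]
This preserves the $L^4$ norm of $f$, the $L^{4/3}$ norms of $p$ and $g$, and the $L^2$ norm of $\beta$. We write $M_F(y)=M_f(t)$. Equation \eqref{forced} becomes
\[
F=k*P,\qquad P=bF+G,\qquad k(v)=\frac{e^{i\pi/4}e^{v/4}}{\sqrt{\pi(e^v-1)}}\,1_{v>0}.
\]
The Beta integral and the reflection formula give
\begin{equation}\label{symbol}
\widehat k(\zeta)=e^{i\pi/4}\frac{\Gamma(\frac14+i\zeta)}{\Gamma(\frac34+i\zeta)}=\frac1{\varrho(\zeta)-i\varrho(-\zeta)},\qquad
\varrho(\zeta)=\frac{e^{\pi\zeta}}{2\pi}\big|\Gamma(\tfrac34+i\zeta)\big|^2.
\end{equation}
Note that $\varrho(-\zeta)=e^{-2\pi\zeta}\varrho(\zeta)$. By Stirling's formula, $\varrho'/\varrho$ is bounded on $\R$, and as $\zeta\to+\infty$ we have $\varrho\sim\zeta^{1/2}$ and $\varrho'/\varrho=\frac1{2\zeta}+O(\zeta^{-2})$. For large $R$ it follows that
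\begin{equation}\label{tangent}
2R\varrho'(\zeta)\le\varrho(\zeta)+CR^{-1}e^{2\pi R}\varrho(-\zeta)\qquad(\zeta\in\R).
\end{equation}
Indeed $2R\varrho'/\varrho-1$ is at most $(R-\zeta+C)/\zeta$ for $\zeta\ge R/2$, and at most $CR$ otherwise. Both are bounded above by $CR^{-1}e^{2\pi(R-\zeta)}$.

Define the quadratic forms
\[
E(F)=\langle F,\varrho(D)F\rangle,\qquad d(F)=\langle F,\varrho(-D)F\rangle.
\]
Their sum is equivalent to $\|F\|^2_{H^{1/4}}$, and
\begin{equation}\label{Ed}
\int_{-\infty}^s\bar pf\,dt=\int\bar PF\,dy=E(F)+i\,d(F),\qquad 4d(F)=M_F(+\infty).
\end{equation}

Let $\Phi(y)$ be smooth, with $\Phi(-\infty)=0$ and $[\Phi]:=\|\Phi'\|_{L^1}+\|\Phi''\|_{L^1}<\infty$. Apply Lemma \ref{product} and \eqref{Omega} with $\phi(t)=\Phi(y)$. We get $\Phi F=k*(\Phi P+G_\Phi)$, with
\begin{equation}\label{cut}
|G_\Phi(y)|\lesssim\mu\int_{-\infty}^ye^{-\frac34(y-z)}(|\Phi'|+|\Phi''|)(z)\,dz,\qquad M_{\Phi F}\lesssim\mu^2[\Phi]^2.
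\end{equation}
The second bound follows from the first, from \eqref{mass}, and from $\D(\phi p)(t)=\int_{-\infty}^t\phi'(t')\D(1_{>t'}p)(t)\,dt'$.

Given a large $R$, put
\[
\ell=R^2,\qquad L=R^{11}.
\]
Appendix \ref{appB} provides cut-offs $\Phi_a$ supported in the window $[a,a+L]$, equal to $1$ on $[a+2\ell,a+L-2\ell]$, with $[\Phi_a]\lesssim1$. To a window we attach the trapped mass, the radiated mass and the cost:
\[
m_a=M_{\Phi_aF}(a+L/2),\qquad d_a=d(\Phi_aF),\qquad\Xi_a=\int_a^{a+L}b_+^2\,dy.
\]
Let $\Xi_a'$ be the part of the last integral coming from within $3\ell$ of the endpoints.

\begin{proposition}\label{window}
Let $f$ be a forced solution with $\mu\lesssim1$ up to the end of the window, and with $|G(y)|\lesssim e^{-\frac34(y-a)}$ in the window. Then
\[
m_a(RL-\Xi_a)\lesssim R^{-1}e^{2\pi R}d_a+\Xi_a'+R^3,
\]
with a constant independent of $\beta$, $s$, $a$ and $R$.
\end{proposition}

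\begin{proof}
By scaling take $a=0$, and drop the index. We may assume $\Xi\le RL$. From now on $F$ stands for $\Phi_0F$, the function $f$ is extended by zero to all later times, and $\beta$ is set to zero outside the window. By Lemma \ref{product}, $f=Kp$ on $\R$ with $p$ locally bounded. Moreover $p=e^{-i\pi/4}\partial_t\I f=O(t^{-3/2})$ at infinity, so $p\in L^{4/3}(\R)$.

By \eqref{cut}, $M=M_f\lesssim1$ and $d\lesssim1$. The new source has $L^{4/3}$ norm $O(1)$ on the window and $O(e^{-3\ell/4})$ on $[3\ell,L-3\ell]$. Comparing \eqref{Ed} with the symbol of $K$, we obtain
\[
E=\|\Pi_+f\|^2_{\dot H^{1/4}},\qquad d=\|\Pi_-f\|^2_{\dot H^{1/4}}=\|\Pi_-p\|_{\dot H^{-1/4}}^2.
\]

\emph{Upper bound for $E$.} The Fourier transform in time shows that $w=\D\Pi_+p$ equals $e^{-|x|\sqrt{D_t}}\Pi_+f$. Hence $\int\|\partial_xw(t)\|^2dt=E$. Also $\|w(t)\|^2\le M(t)+Cd^{1/2}$, by \eqref{mass} applied to $\Pi_-p$. We use the sharp inequality
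\begin{equation}\label{GN}
|\Pi_+f(t)|^2=|w(t,0)|^2\le\|w(t)\|\,\|\partial_xw(t)\|.
\end{equation}
Together with $\|\Pi_-f\|_{L^4}\lesssim d^{1/2}$, it gives $\|f\|_{L^4}^4\lesssim1+E$. Now
\begin{equation}\label{Eup}
E=\re\int\bar pf\le\int\beta_+|f|^2+C\|f\|_{L^4}.
\end{equation}
By the Cauchy--Schwarz inequality, $E\lesssim RL$ and $\|f\|_{L^4}\lesssim(RL)^{1/4}=R^3$. Next, \eqref{GN} gives $\beta_+|\Pi_+f|^2\le\frac12\beta_+^2\|w\|^2+\frac12\|\partial_xw\|^2$. Replacing $f$ by $\Pi_+f$ in $\int\beta_+|f|^2$ costs $O(RLd^{1/2})$. So \eqref{Eup} improves to
\begin{equation}\label{upper}
E\le\int_0^Lb_+^2M\,dy+CRLd^{1/2}+CR^3.
\end{equation}

\emph{Lower bound for $E$.} We have $M(y)=4\im\int_0^y\bar PF$ and $P=\varrho(D)F-i\varrho(-D)F$. By Plancherel's formula,
\[
\int_0^LM\,dy=4\im\langle P,(L-y)F\rangle=2\langle F,\varrho'(D)F\rangle+4\re\langle\varrho(-D)F,(L-y)F\rangle.
\]
The last term is at most $Cd^{1/2}L\|F\|_{H^{1/4}}\lesssim d^{1/2}L(RL)^{1/2}$. Thus \eqref{tangent} gives
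\begin{equation}\label{lower}
R\int_0^LM\,dy\le E+CR^{-1}e^{2\pi R}d+C(RL)^{3/2}d^{1/2}.
\end{equation}

Combine \eqref{upper} and \eqref{lower}, using $(RL)^{3/2}d^{1/2}\lesssim1+R^{-1}e^{2\pi R}d$. This yields
\[
\int_0^L(R-b_+^2)M\,dy\lesssim R^{-1}e^{2\pi R}d+R^3.
\]
By \eqref{flux}, $|M-m|\lesssim R^3e^{-3\ell/4}$ on $[3\ell,L-3\ell]$, and elsewhere $|M-m|\lesssim1$. Replacing $M$ by $m$ therefore changes the left-hand side by $O(R\ell+\Xi')$.
\end{proof}

A small trapped mass controls the solution up to time $s$.

\begin{lemma}\label{after}
Let $f$ be a test solution with $\beta$ satisfying \eqref{H}, and let $s\in[0,T]$. If $a$ and $R$ are large and $\lambda(a)\le10R$, then
\[
\osc\big(p;[s-e^{-a-L},s]\big)^2\lesssim m_a+e^{-\ell}.
\]
\end{lemma}

\begin{proof}
For large $a$ the source vanishes on $y\ge a$. Let $\Phi$ equal $\Phi_a$ up to $a+L/2$ and $1$ afterwards. For $y\ge a+L/2$, \eqref{cut} and Proposition \ref{apriori}-c) give
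\[
|G_\Phi(y)|\lesssim e^{-\frac34(y-a-2\ell)},\qquad\int_y^{y+1}|F|\lesssim\lambda(y)\lesssim Re^{(y-a)/4}.
\]
By \eqref{flux}, $M_{\Phi F}\le m_a+Ce^{-\ell}$ on this half-line. There $\Phi P+G_\Phi$ differs from $P$ by $O(e^{-\ell})$ in $L^{4/3}$, and we conclude with \eqref{mass}.
\end{proof}

\subsection{Uniqueness and unitarity}

\begin{proposition}\label{small}
Let $\beta\in L^1(0,T)$ satisfy \eqref{H}. Suppose that, for arbitrarily large $Y$,
\[
\lambda(Y)\le\log Y\quad\text{and}\quad\int_0^T\min(\beta_+^2,e^Y)\,dt\le10^{-3}\,Y\log Y.
\]
Then a mild solution which vanishes at one time of $[0,T]$ vanishes on $[0,T]$.
\end{proposition}

\begin{proof}
Take such a $Y$ and put $R=\frac1{10}\log Y$. Let $f$ be a test solution for $\tilde\beta=\max(-n,\min(\beta,e^{Y/2}))$, and fix $s\in[0,T]$. We average over $a\in[Y/4,Y/2]$. The mean of $\Xi_a$ is at most $RL/25$ and that of $\Xi_a'$ is $O(R^3)$. By Lemma \ref{gauss}, that of $d_a$ is $O(L/Y)$. For some $a$, each of the three quantities is at most four times its mean.

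Since $e^{2\pi R}=Y^{\pi/5}$ and $\pi/5<1$, Proposition \ref{window} gives $m_a\lesssim R^{-9}$. As $s$ is arbitrary, Lemma \ref{after} and \eqref{holder} give $\omega(v)\lesssim R^{-4}v^{1/4}$ for $v\le e^{-3Y/4}$. (At negative times $p=g$ is bounded.) Hence $\Omega(r)\lesssim R^{-4}r^{-1/4}+e^{3Y/16}$. Proposition \ref{apriori}-a), with $r$ a small multiple of $e^{-Y}$, now yields
\begin{equation}\label{sup}
\|f\|_{L^\infty}\lesssim R^{-4}e^{Y/4},
\end{equation}
uniformly in $n$.

By time reversal, \eqref{sup} also holds for the trace of the solution $v$ for $\tilde\beta$ with final value $v(T)=\overline{\D g(0)}$. This trace satisfies $v(t,0)=(e^{i(t-T)\Delta}v(T))(0)+K^*(\tilde\beta v(\cdot,0))(t)$. Let $u$ be a mild solution for $\beta$ with $u(0)=0$. Fubini's theorem gives
\[
\langle v(T),u(T)\rangle=2i\int_0^T(\beta-\tilde\beta)\,\overline{v(t,0)}\,u(t,0)\,dt.
\]
The contribution of $\{\beta<-n\}$ tends to zero as $n\to\infty$, because $\beta u(\cdot,0)\in L^1$. The trace of $u$ is a forced solution with zero source, so Proposition \ref{apriori}-c) bounds the rest by $CR^{-4}\lambda(Y)\lesssim R^{-3}$.

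Letting $Y\to\infty$, we see that the even function $u(T)$ is orthogonal to a dense set of even functions. Thus $u(T)=0$. The same argument applies on subintervals and in both directions of time.
\end{proof}

The next statement is where \eqref{test} is used in full.

\begin{proposition}\label{equi}
Assume \eqref{test}. Fix $g\in C_0^\infty((-\infty,0))$ and $\varepsilon>0$. There is $\rho>0$ such that, for all bounded $\beta$ satisfying \eqref{H} and all $s\in[0,T]$, the test solution obeys $\osc(p;[s-\rho,s])^2\le C\varepsilon$. The constant $C$ does not depend on $\varepsilon$, $\beta$ or $s$.
\end{proposition}

\begin{proof}
Let $Y_j=\max\{y:\lambda(y)\le j\}$ and $W_j=Y_j-Y_{j-1}$. By \eqref{test},
\begin{equation}\label{series}
\sum_{j:\,W_j\ge e^j}W_j\,je^{-2\pi j}=\infty,
\end{equation}
because the omitted terms have a finite sum. Take a large $j$ with $W_j\ge e^j$, and set
\begin{gather*}
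R=j+2,\qquad\mathcal J=[Y_{j-1}+1,Y_j-L],\\
N=e^{Y_j/2},\qquad N_0=Ne^{-\ell/2},\qquad\tilde\beta=\min(\beta,N).
\end{gather*}

\emph{Step 1: in most windows $\beta$ can be replaced by $\tilde\beta$.} For $a\in\mathcal J$, let $J_a$ be the time interval on which $a-1\le y\le a+L$, and put
\[
\Theta_a=\int_{N_0}^Nn\,|J_a\cap\{\beta>n\}|\,dn.
\]
By \eqref{H}, $\int_{\mathcal J}\Theta_a\,da\le(L+1)j\ell/2$. Call $a$ good if $\Theta_a\le\ell^{-2}$. The other values of $a$ form a set of measure $O(R^{18})$. For good $a$ and every $t$,
\begin{align*}
\int_0^rv^{-1/2}(1_{J_a}\tilde\beta_+)(t-v)\,dv
&\le2N_0r^{1/2}+2\int_{N_0}^N|J_a\cap\{\beta>n\}|^{1/2}dn\\
&\le2N_0r^{1/2}+(2\ell\Theta_a)^{1/2}.
\end{align*}
This is at most $c_0$ when $r$ is a small multiple of $N_0^{-2}$.

Let $\chi$ rise from $0$ to $1$ on $[-1,0]$, and put $F_1=\chi(\cdot-a)F$. By \eqref{cut}, the source of $f_1$ satisfies $|G_1|\lesssim e^{-\frac34(y-a)}$, so that $|g_1|\lesssim N_0^{3/2}$. Let $\tilde f$ be the forced solution for $1_{J_a}\tilde\beta$ with source $g_1$, up to the end of $J_a$. Put $\mu_1^2=\sup_{J_a}M_{f_1-\tilde f}$. Proposition \ref{apriori}-a) gives $\|\tilde f\|_{L^\infty}\lesssim(1+\mu_1)N_0^{1/2}$.

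The difference $f_1-\tilde f$ is a forced solution for $\beta$ with source $(\beta-\tilde\beta)\tilde f$. By \eqref{flux} and Proposition \ref{apriori}-c),
\[
\mu_1^2\le4\|\tilde f\|_{L^\infty}\int_{\{\beta>N\}}\beta|f|\lesssim(1+\mu_1)\,je^{-\ell/4}.
\]
Hence $\mu_1\lesssim e^{-\ell/10}$. We mark with a tilde the window quantities of $\tilde f$ and $\tilde\beta$. Since $\Phi_aF_1=\Phi_aF$, \eqref{cut} and \eqref{Ed} give
\begin{equation}\label{compare}
|\tilde m_a^{1/2}-m_a^{1/2}|+|\tilde d_a^{1/2}-d_a^{1/2}|\lesssim e^{-\ell/10}.
\end{equation}

\emph{Step 2: trapped mass must radiate.} Suppose that $m_a\ge\varepsilon$ for all $a\in\mathcal J$, and that $j$ is large in terms of $\varepsilon$. Apply Proposition \ref{window} to $\tilde f$, and use \eqref{compare} and the function $\eta$ that Lemma \ref{gauss} associates with $f$. For good $a$ we obtain
\begin{equation}\label{good}
\varepsilon(RL-\tilde\Xi_a)\lesssim R^{-1}e^{2\pi R}\int_a^{a+L}\eta+\tilde\Xi'_a+R^3.
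\end{equation}
The times with $y\ge Y_{j-1}$ have measure $e^{-Y_{j-1}}$, so \eqref{H} gives
\[
\int_{Y_{j-1}}^{\infty}\tilde b_+^2\,dy\le1+\int_{Y_{j-1}}^{Y_j}\lambda\,dy\le1+jW_j.
\]
Thus the integral of $RL-\tilde\Xi_a$ over the good values of $a$ is at least
\[
RL\big(W_j-O(R^{18})\big)-L(1+jW_j)\ge LW_j.
\]
The integral of $\tilde\Xi'_a+R^3$ is $O(R^3W_j)$, which is negligible compared with $\varepsilon LW_j$. Integrating \eqref{good} we conclude that, for $j\ge j_0(\varepsilon)$,
\[
\int_{Y_{j-1}}^{Y_j}\eta\gtrsim\varepsilon\,W_j\,je^{-2\pi j}.
\]

\emph{Step 3.} We have $\int\eta\lesssim1$, uniformly in $\beta$ and $s$. By \eqref{series} there is $j_1$, independent of $\beta$ and $s$, such that the supposition of Step 2 fails for some $j\in[j_0,j_1]$ with $W_j\ge e^j$. So $m_a<\varepsilon$ for some $a\in\mathcal J$. Lemma \ref{after} gives the claim with $\rho=e^{-Y_{j_1}}$.
\end{proof}

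\begin{proof}[Proof of parts 1) and 2)]
We show that every mild solution has constant norm. Work on an interval where \eqref{H} holds. By \eqref{test}, $\lambda(Y_n)\le\log Y_n$ along some sequence $Y_n\to\infty$. By \eqref{H}, the measures
\[
\frac{\min(\beta_+^2,e^{Y_n})}{Y_n\log Y_n}\,dt
\]
have mass at most $1+o(1)$, so a subsequence converges weakly to a finite measure $\nu$. The set $\Sigma=\{t:\nu(\{t\})\ge10^{-3}\}$ is finite. Every other time has a closed neighbourhood to which Proposition \ref{small} applies. On intervals avoiding $\Sigma$, solutions are therefore unique in both directions. By Proposition \ref{exist}, the maps $U(t,t')$ and $U(t',t)$ are then mutually inverse contractions, and hence unitary.

Let $s\in\Sigma$, and translate time so that $s>0$ and $[0,s)$ avoids $\Sigma$. The solution with datum $\D g(0)$ is a weak limit of test solutions for truncations of $\beta$. By Proposition \ref{equi} and lower semicontinuity of the norm, it converges strongly as $t\uparrow s$. Odd data evolve freely. By density and unitarity on $[0,s)$, every solution converges strongly as $t\uparrow s$, and by weak continuity the limit is $u(s)$. The same holds as $t\downarrow s$, by time reversal.

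So the norm is constant, and uniqueness follows by linearity. Existence in both directions makes $U(t,s)$ a unitary propagator. It is weakly, hence strongly, continuous in $t$, and $U(t,s)=U(t,0)U(s,0)^{-1}$ gives joint continuity. In part 2), Proposition \ref{exist} and uniqueness give weak convergence of the whole sequence. The convergence is strong because the norms agree.
\end{proof}

\subsection{Collapse}

We prove part 3), using the variables of Section \ref{logtime} with $t=-e^{-y}$. Assume $\int^\infty\lambda e^{-2\pi\lambda}dy<\infty$. By monotonicity, $\lambda\to\infty$ and $ye^{-2\pi\lambda(y)}\lesssim1$. Hence $e^{-2\pi\lambda(y)}\log y$ is integrable at infinity.

\emph{A smooth minorant of $\lambda$.} Define $z(y)$ by
\[
e^{-2\pi z(y)}=C_1\int_{y_0}^\infty e^{-2\pi\lambda(v)}\frac{v\,dv}{(y+v)^2}.
\]
The function $z$ is increasing. For large $y$ we have $y^{-2}\lesssim e^{-2\pi z}\lesssim y^{-1}$, so $z$ is comparable to $\log y$. Also $z'=O(y^{-1})$ and $z''=O(y^{-2})$, and Fubini's theorem gives
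\begin{equation}\label{conv}
\int^\infty ze^{-2\pi z}dy<\infty.
\end{equation}
The range $y/2\le v\le y$ shows that $e^{-2\pi z}\ge cC_1e^{-2\pi\lambda}$ with an absolute $c>0$. So, by the choice of $C_1$, the difference $\lambda-z$ exceeds any given constant for large $y$.

\emph{An approximate solution.} By \eqref{symbol}, $\widehat k(\zeta)=\kappa(\zeta)(1+ie^{-2\pi\zeta})$ with $\kappa$ real. Stirling's expansion gives $\kappa(\zeta)=\zeta^{-1/2}(1+O(\zeta^{-1}))$ and $\kappa'(\zeta)\sim-\frac12\zeta^{-3/2}$ as $\zeta\to+\infty$. All derivatives of $\kappa$ are bounded. Fix a large $y_1$, let $P=0$ for $y<y_1$, and for $y\ge y_1$ put
\[
b=\frac1{\kappa(z)},\qquad P(y)=|\kappa'(z(y))|^{-1/2}\exp\int_{y_1}^y\Big(iz+e^{-2\pi z}\frac{\kappa(z)}{\kappa'(z)}\Big).
\]
By \eqref{conv}, $|P|$ is comparable to $z^{3/4}$. Moreover $P'/P=iz-\gamma$, where
\[
\gamma\,\kappa'(z)=\tfrac12z'\kappa''(z)-\kappa(z)e^{-2\pi z}.
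\]
Up to powers of $\log y$, $\gamma$ is $O(y^{-1})$ and $\gamma'$ is $O(y^{-2})$. For $0\le v\le y^{1/8}$, Taylor's formula gives
\[
\frac{P(y-v)}{P(y)}=e^{-ivz}\Big(1+\tfrac i2v^2z'+v\gamma+O\big((1+v)^4y^{-3/2}\big)\Big).
\]
For larger $v$ the quotient is bounded and $k(v)$ decays exponentially. Thus $F=k*P$ satisfies
\[
F/P=\widehat k(z)-\tfrac i2z'\,\widehat k''(z)+i\gamma\,\widehat k'(z)+O(y^{-3/2})=\kappa(z)+O(y^{-3/2}).
\]
Therefore $G:=P-bF=O(y^{-4/3})$.

Let $J_y$ be the time interval corresponding to $[y,y+1/z(y)]$. On it the phase of $P$ varies by $1+o(1)$. Hence $|\int_{J_y}p|\gtrsim e^{-y/4}z^{-1/4}\gtrsim|J_y|^{1/4}$, and \eqref{holder} gives
\begin{equation}\label{noncauchy}
\osc(p;J_y)\ge c_2>0\qquad\text{for all large }y.
\end{equation}

\emph{The coupling.} Set $\beta=e^{y/2}b$ for $y\ge y_1$. Extend it smoothly, with bounded support, to earlier times, and by zero to $t\ge0$. Then $\beta\in L^r$ for every $1\le r<2$. For large $y$ we have $b^2=z+O(1)\le\lambda$, by the choice of $C_1$. If $\beta(t)^2>e^v$ with $v$ large, then $e^y\lambda(y)>e^v$. Whether $y\le v$ or $y>v$, this implies $|t|\le\lambda(v)e^{-v}$. So $\alpha=-2\beta$ belongs to $\mathcal A_h$.

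\emph{The exact solution.} Let $f_2=Kp_2$ be the forced solution on $t<0$ with source $G1_{y>Y}$. Let $\mu(y)$ be the supremum of $M_{F_2}^{1/2}$ up to $y$. Proposition \ref{apriori}-a), with $r$ a small multiple of $e^{-y}/z(y)$, gives $|F_2(y)|\lesssim1+\mu(y)z(y)^{1/4}$. By \eqref{flux},
\[
\mu(y)^2\lesssim(1+\mu(y))\int_Y^\infty v^{-4/3}z(v)^{1/4}dv.
\]
Choose $Y$ so large that $\mu\le c_2/4$, and put $s=-e^{-Y}$.

Then $u=\D(p-p_2)$ is a mild solution on $[s,0)$. Since $\beta$ is locally bounded there, it has constant norm and is the only solution with datum $u_0=u(s)$. By \eqref{noncauchy}, $\osc(p-p_2;J_y)\ge c_2/2$, so $u(t)$ has no strong limit as $t\uparrow0$.

By Proposition \ref{exist}, $u$ extends to a mild solution on $[s,0]$, and $u(0)$ is the weak limit of $u(t)$. Hence $\|u(0)\|<\|u_0\|$. The same proposition, used backward from $u(0)$, gives a solution of norm at most $\|u(0)\|$, which is different from $u$.\qed

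\section{Proof of Theorem \ref{converse}}

Put $f=u(\cdot,0)$ and $p=\beta f$. A smooth average of $u(t)$ over $r<x<2r$ differs from $f(t)$ by $O(r^{1/2})$, and its time derivative is $O(r^{-3/2})$. So $f$ is locally H\"older continuous of order $\frac14$.

Let $\phi\in C_0^\infty(J)$ be real and put $v=\phi p$. By \eqref{mild},
\[
2i\,\widehat v(-\xi^2)=-\int\phi'(t)e^{it\xi^2}\widehat u(t,\xi)\,dt.
\]
Hence $\Pi_-v\in H^{1/4}$. If $u\in C^1(J;L^2)$, an integration by parts in $t$ gives $\Pi_-v\in H^{3/4}$.

The positive frequencies are recovered from the fact that $\beta$ is real. Let $\psi=\tilde\phi/f$, where $\tilde\phi\in C_0^\infty(J)$ equals $1$ on the support of $\phi$. Then
\[
\phi\beta=2\re\Pi_-(\psi v)=2\re\big(\psi\Pi_-v+[\Pi_-,\psi]v\big).
\]
The first term is in $L^4$. The commutator has a kernel which is $O(|t-t'|^{-3/4})$. Starting from $v\in L^1$, finitely many applications of Young's inequality give $v\in L^4$.

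The free trace of an $H^1$ datum is in $H^{3/4}_{loc}$, and $K$ gains half a derivative locally. So, for $0\le\sigma\le\frac14$, $p\in H^\sigma_{loc}$ implies $f,\psi\in H_{loc}^{\sigma+1/2}$. Now write
\[
\Pi_-(\psi v)=\Pi_-(\psi\Pi_-v)+\Pi_-(\psi\Pi_+v).
\]
For the first term we use that $H^{1/2}\cap L^\infty$ multiplies $H^{1/4}$, and that $H^\sigma$ is an algebra for $\sigma>\frac12$ \cite[Lemma A.2]{HMN}. The dyadic block of the second term at frequency $2^j$ involves only frequencies $\gtrsim2^j$ of $\psi$. By the H\"older and Bernstein inequalities, this term lies in $H^{\sigma-1/r}$ whenever $\psi\in H^\sigma$ with $\sigma>0$, and $\Pi_+v\in L^r$ with $2\le r\le\infty$.

The choice $(\sigma,r)=(\frac12,4)$ gives $\beta\in H^{1/4}_{loc}$. Then $p\in H^{1/4}_{loc}$, so $\psi\in H^{3/4}$. If $u\in C^1(J;L^2)$, the choices $r=4,8,\infty$ give successively $\beta\in H^{1/2}_{loc}$, $H^{5/8}_{loc}$ and $H^{3/4}_{loc}$.\qed

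\appendix
\section{Product and chain rules for the half-integral}

In this appendix $p$ is locally integrable and vanishes near $-\infty$, and $f=Kp$. Recall that $\I^2p$ is the primitive of $p$.

\begin{lemma}\label{product}
Let $\phi$ be smooth, with $\phi'\to0$ at $-\infty$. Then $\phi f=K(\phi p+g_\phi)$, where $g_\phi$ is locally bounded and
\[
|g_\phi(t)|\le\int_0^\infty|\phi''(t-v)|\,v^{1/2}\,\Omega(v)\,dv.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem,
\[
\I(\phi\I p)(t)=\frac1\pi\int_{-\infty}^tp(t')\int_0^1\frac{\phi(t-\vartheta(t-t'))}{\sqrt{\vartheta(1-\vartheta)}}\,d\vartheta\,dt'.
\]
The derivative of this function is $\phi p+g_\phi$, where
\[
g_\phi(t)=\frac1\pi\int_0^\infty p(t-w)\int_0^1\phi'(t-\vartheta w)\sqrt{\frac{1-\vartheta}\vartheta}\,d\vartheta\,dw.
\]
The identity follows because $\I$ is injective. Integration by parts in $w$ bounds $|g_\phi(t)|$ by $\int_0^\infty\omega(w)\int_0^1|\phi''(t-\vartheta w)|\vartheta^{1/2}d\vartheta\,dw$. Now substitute $v=\vartheta w$.
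\end{proof}

The next lemma is a form of Kato's inequality. The convexity argument is standard for fractional time derivatives, see for instance \cite{VZ}.

\begin{lemma}
If $f$ is a forced solution and $\Lambda\ge0$, then
\begin{gather}
(|f|-\Lambda)_++2^{-1/2}\,\I\big(1_{|f|>\Lambda}\beta_-|f|\big)\le\I\big(1_{|f|>\Lambda}(\beta_+|f|+|g|)\big),\label{kato1}\\
\int_{-\infty}^t1_{|f|>\Lambda}\,\beta_-|f|\le\sqrt2\int_{-\infty}^t1_{|f|>\Lambda}(\beta_+|f|+|g|).\label{kato2}
\end{gather}
\end{lemma}

\begin{proof}
On smooth functions vanishing near $-\infty$,
\[
\I^{-1}f(t)=\frac1{2\sqrt\pi}\int_0^\infty\big(f(t)-f(t-v)\big)v^{-3/2}dv.
\]
Let $\Psi$ be smooth, convex and Lipschitz on $\mathbb C=\R^2$, with $\Psi(0)=0$. The formula gives $\I^{-1}\Psi(f)\le\nabla\Psi(f)\cdot\I^{-1}f$, and hence $\Psi(f)\le\I\big(\nabla\Psi(f)\cdot e^{i\pi/4}p\big)$. This inequality extends from smooth $p$ to $p\in L^1$ by approximation.

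If $\Psi$ is radial with radial derivative $\Psi'\ge0$, then
\[
\nabla\Psi(f)\cdot e^{i\pi/4}(\beta f+g)\le\Psi'(|f|)\big(2^{-1/2}\beta|f|+|g|\big).
\]
Letting $\Psi'$ increase to $1_{(\Lambda,\infty)}$ proves \eqref{kato1}. Applying $\I$ once more gives \eqref{kato2}.
\end{proof}

\section{Gaussian cut-offs}\label{appB}

The weight $\varrho(-\zeta)$ decays exponentially, so the form $d$ has to be localized with nearly analytic cut-offs. Put
\[
\psi_z(y)=\pi^{-1/4}e^{-(y-z)^2/2},\qquad\Phi_a^0=\int_{a+\ell}^{a+L-\ell}\psi_z^2\,dz.
\]
Then $[\Phi_a^0]\lesssim1$. Outside the window, $\Phi^0_a$ and its derivatives are of Gaussian smallness, and so is $1-\Phi_a^0$ on $[a+2\ell,a+L-2\ell]$. Cutting off these two tails at unit scale, we obtain a smooth $\Phi_a$ with the properties listed in Section \ref{logtime} and with $[\Phi_a-\Phi_a^0]\lesssim e^{-\ell}$.

\begin{lemma}\label{gauss}
Let $f$ be a test solution and $s\in[0,T]$. There is a function $\eta\ge0$, independent of $R$ and $a$, such that
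\[
\int_\R\eta\lesssim\mu^2,\qquad d_a\lesssim\int_a^{a+L}\eta+\mu^2e^{-2\ell}.
\]
\end{lemma}

\begin{proof}
For a weight $W>0$ with $W'/W$ bounded, let $\|H\|_W^2=\int W|\widehat H|^2\frac{d\zeta}{2\pi}$. Plancherel's formula in $z$ and the Gaussian decay of $\widehat\psi_0$ give
\[
\int\|\psi_zH\|_W^2\,dz=\int\big(W*|\widehat\psi_0|^2\big)|\widehat H|^2\frac{d\zeta}{4\pi^2}\lesssim\|H\|_W^2.
\]
Take $W(\zeta)=\varrho(-\zeta)$ and $\eta(z)=d(\psi_zF)$. Then $\int\eta\lesssim d(F)\le\mu^2/4$, by \eqref{Ed}. The same estimate for the weight $1/W$ shows that, when $\widehat H\in C_0^\infty$,
\[
|\langle H,\Phi_a^0F\rangle|\le\int_a^{a+L}\|\psi_zH\|_{1/W}\,\eta(z)^{1/2}dz\lesssim\|H\|_{1/W}\Big(\int_a^{a+L}\eta\Big)^{1/2}.
\]
By duality, $d(\Phi_a^0F)\lesssim\int_a^{a+L}\eta$. Finally $d((\Phi_a-\Phi_a^0)F)\lesssim\mu^2e^{-2\ell}$, by \eqref{Ed} and \eqref{cut}.
\end{proof}

\end{document}
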